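\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
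\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title[Dissipative extensions of an arbitrary dual pair]{The Dissipative Extensions of an Arbitrary Dual Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a closed dissipative operator on a Hilbert space and let $\tA$ be an antidissipative restriction of $A^*$. We determine all dissipative operators between $A$ and $\tA^*$, with no assumption on $\cD(A)\cap\cD(\tA)$, on the imaginary part of $A$ or on the defect indices. The choice $\cD(\tA)=\{0\}$ gives all dissipative extensions of $A$. We prove a Green identity with boundary values in two spaces $\cN_\pm$ of solutions of finite energy. The maximal extensions correspond to the contractions from $\cN_+$ to $\cN_-$, so there is only one exactly when one of these spaces is trivial. For a pair $S\pm iV$ with a common core, they are the form sums of the maximally dissipative extensions of $S$ with the Kre\u\i n-von Neumann extension of $V$, however singular $V$ is. Finally, we discuss the optimality of our criterion and answer a question of Fischbacher on non-proper extensions.
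\end{abstract}

\maketitle

\section{Introduction}
Our aim in this paper is to describe, by means of boundary conditions, the dissipative extensions of a dual pair $(A,\tA)$ about which nothing is assumed except that $A$ is dissipative and $\tA$ is antidissipative.

The model for such a description is von Neumann's theory of symmetric operators \cite{vN}. Phillips \cite{Phillips} showed that the Cayley transform turns the dissipative extension problem into one for contractions. The latter was solved by Crandall \cite{Crandall} for a single contraction, and by Shmul'yan and Yanovskaya \cite{SY}, Arsene and Gheondea \cite{AG} and Davis, Kahan and Weinberger \cite{DKW} for a dual pair; see also Malamud \cite{Malamud}. The solutions form an operator ball. Its radii, however, are defect operators built from the Cayley transforms, and these can rarely be computed.

Descriptions in terms of the operators themselves have been obtained under structural assumptions. Crandall and Phillips \cite{CP} studied $A=S+iV$ with $S$ symmetric and $V\geq0$ selfadjoint. For sectorial operators we refer to Arlinski\u\i\ \cite{Arli} and Arlinski\u\i\ and Popov \cite{AP}, and for a bounded imaginary part to the recent work on Friedrichs operators \cite{ES,BES}. Our starting point is the paper \cite{FNW} of Fischbacher, Naboko and Wood. They assume that $A$ and $\tA$ have a common core, define $V=(A-\tA)/(2i)$ on it, and prove in \cite[Thm.\ 4.7]{FNW} that the restriction of $\tA^*$ to $\cD(A)\dot+\cV$ is dissipative if and only if
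\begin{equation}\label{eq:FNW}
\cV\subset\cD(V_K^{1/2})\quad\text{and}\quad\Imag\langle v,\tA^*v\rangle\geq\|V_K^{1/2}v\|^2\quad\text{for all }v\in\cV,
\end{equation}
where $V_K$ is the Kre\u\i n-von Neumann extension of $V$. They also treat pairs for which $\cD(A)\cap\cD(\tA)$ is merely dense, parametrize the extensions when the defect is finite, and give a sufficient condition for uniqueness. Fischbacher subsequently obtained criteria for a class of non-proper extensions with domain in $\cD(\tA^*)$ \cite{F18}, and for all extensions of an operator whose form $\Imag\langle f,Af\rangle$ is closable and strictly positive \cite{F21}. We remove all of these restrictions.

The paper is organized in the following way.

In Section 2, we fix our notation and collect some known facts.

In Section 3, we introduce the energy, which replaces $\|V_K^{1/2}v\|^2$ in the absence of a common core, and the spaces $\cN_\pm$ of solutions of finite energy.

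Section 4 contains the main result, Theorem \ref{thm:main}. Its first part extends \eqref{eq:FNW} to every extension of every dissipative operator; as in \cite{FNW,F21}, this is a completion of squares. The principal point is that the difference of the two sides of the inequality always equals $\|\Gamma_+v\|^2-\|\Gamma_-v\|^2$, with explicit boundary maps into $\cN_\pm$ whose joint range we determine. This gives a parametrization for arbitrary defect, a necessary and sufficient condition for uniqueness (Corollary \ref{cor:unique}) and a reduction of every dual pair to a symmetric operator (Theorem \ref{thm:dilation}). When there is a common core, we show that the proper maximally dissipative extensions of $S+zV$ are the form sums of $zV_K$ with the maximally dissipative extensions of $S$ over $\cD(V_K^{1/2})$, for every $z$ with $\Imag z>0$ and without relative boundedness (Theorem \ref{thm:formsum}). Our examples include an operator with $\cD(A)\cap\cD(A^*)=\{0\}$ and non-closable imaginary part, and Schr\"odinger operators with infinite defect.

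In Section 5, we show that, unless the maximal extension is unique, the energy is the only non-negative form for which the criterion can hold, and we determine when it comes from a selfadjoint operator as in \eqref{eq:FNW}. We also answer the question in \cite[Rem.\ 4.7]{F18} and correct a statement of \cite{FNW} on the choice of the core.

\section{Definitions and known results}
\subsection{Dissipative operators and relations}
Let $\cH$ be a complex Hilbert space, with inner product linear in the second argument, and let $\C^\pm$ be the open upper and lower half-planes. A {\bf relation} is a linear subspace of $\cH^2$, and we identify operators with their graphs. For $\bv=(v_0,v_1)\in\cH^2$ we put $v_\pm:=\frac12(v_0\mp iv_1)$, so that $v_0=v_++v_-$ and $v_1=i(v_+-v_-)$. We use the Hermitian form
\begin{equation}\label{eq:bracket}
[\bu,\bv]:=\frac1{2i}\big(\langle u_0,v_1\rangle-\langle u_1,v_0\rangle\big)=\langle u_+,v_+\rangle-\langle u_-,v_-\rangle
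\end{equation}
and write $[\bv]:=[\bv,\bv]=\Imag\langle v_0,v_1\rangle$. The adjoint of a relation $R$ is $R^*=\{\bv:[\bu,\bv]=0\text{ for all }\bu\in R\}$.

\begin{definition}
A relation $R$ is {\bf dissipative}, {\bf antidissipative} or {\bf symmetric} if $[\bv]\geq0$, $[\bv]\leq0$ or $[\bv]=0$, respectively, for all $\bv\in R$. A dissipative relation is {\bf maximally dissipative} if no strictly larger relation is dissipative.
\end{definition}

The following facts are standard.

\begin{lemma}\label{lem:cayley}
\begin{itemize}
\item[(a)] $R$ is dissipative (symmetric) if and only if its Cayley transform $Z_R:v_+\mapsto v_-$, $\bv\in R$, is a well-defined contraction (isometry) on $\ran(R+i)$. A dissipative $R$ is maximal if and only if $\ran(R+i)=\cH$. In this case $R$ is closed and
\begin{equation}\label{eq:cayley}
(R-\lambda)^{-1}=(1+Z_R)\big((i-\lambda)-(i+\lambda)Z_R\big)^{-1},\qquad\lambda\in\C^-.
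\end{equation}
\item[(b)] The maximally dissipative extensions of a symmetric relation $R$ are the relations with Cayley transform $\overline{Z_R}\oplus C$, where $C:\ran(R+i)^\perp\to\ran(R-i)^\perp$ is a contraction. All of them are contained in $R^*$.
\item[(c)] A dissipative relation with dense domain is an operator.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:bracket}, since every contraction extends to a contraction on $\cH$. If a contraction $Z$ satisfies $\|Zx\|=\|x\|$, then $Z^*Zx=x$ and so $\langle Zx,Zy\rangle=\langle x,y\rangle$ for all $y$. This gives (b). If $(0,h)$ and $\bv$ belong to a dissipative relation, then $\Imag\langle v_0,v_1+th\rangle\geq0$ for all $t\in\C$. Hence $h\perp v_0$, which gives (c).
\end{proof}

\begin{proposition}[\cite{Phillips}]\label{prop:phillips}
If $B$ is a densely defined maximally dissipative operator, then so is $-B^*$. In particular, $\C^-\subset\rho(B)$ and $\C^+\subset\rho(B^*)$.
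\end{proposition}

For a densely defined symmetric operator $V\geq0$, we denote by $V_K$ and $V_F$ its Kre\u\i n-von Neumann and Friedrichs extensions, that is, its smallest and largest non-negative selfadjoint extensions. We set $\|V_K^{1/2}h\|:=\infty$ for $h\notin\cD(V_K^{1/2})$, and $\inf\emptyset:=\infty$.

\begin{proposition}[Ando and Nishio, {\cite[Thm.\ 1]{AN}}]\label{prop:AN}
For every $h\in\cH$,
\[
\|V_K^{1/2}h\|^2=\inf\{c\geq0:|\langle Vf,h\rangle|^2\leq c\langle f,Vf\rangle\text{ for all }f\in\cD(V)\}.
\]
\end{proposition}
Here $V$ need not be closed, because the inequality passes to its closure.

\subsection{Dual pairs}
\begin{definition}
By a {\bf dual pair} $(A,\tA)$ we mean a closed, densely defined, dissipative operator $A$ together with an antidissipative restriction $\tA$ of $A^*$. An extension $B$ of $A$ is {\bf proper} if $B\subset\tA^*$. A {\bf common core} is a subspace of $\cD(A)\cap\cD(\tA)$ which is a core for both operators.
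\end{definition}
We do not require $\tA$ to be densely defined, so $\tA^*$ may be a relation. If $\cD(\tA)=\{0\}$, then $\tA^*=\cH^2$ and every extension of $A$ is proper. Non-proper extensions therefore need no separate treatment. By Proposition \ref{prop:phillips}, antidissipativity of $\tA$ is necessary for a proper maximally dissipative extension to exist.

Throughout, we write $\bff=(f,Af)$ for $f\in\cD(A)$ and $\bg=(g,\tA g)$ for $g\in\cD(\tA)$.

\section{Vectors of finite energy}
Proposition \ref{prop:AN} suggests the following definition, in which no imaginary part appears as an operator.

\begin{definition}
The {\bf energy} of $\bv\in\cH^2$ is
\[
k(\bv):=\inf\big\{c\geq0:|\langle f,v_1\rangle-\langle Af,v_0\rangle|^2\leq4c\Imag\langle f,Af\rangle\text{ for all }f\in\cD(A)\big\}.
\]
We put $q(\bv):=[\bv]-k(\bv)\in[-\infty,\infty)$.
\end{definition}

The inequality in this definition reads $|[\bff,\bv]|^2\leq c[\bff]$. Let $\cE$ be the Hilbert space obtained from $\cD(A)$ by dividing out the null space of the non-negative form $[\bff]$ and completing, and let $j:\cD(A)\to\cE$ be the canonical map. Thus $j$ has dense range and $\|jf\|^2=\Imag\langle f,Af\rangle$.

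\begin{lemma}\label{lem:energy}
We have $k(\bv)<\infty$ if and only if there is a vector $J\bv\in\cE$ with
\begin{equation}\label{eq:J}
[\bff,\bv]=\langle jf,J\bv\rangle\quad\text{for all }f\in\cD(A).
\end{equation}
This defines a closed linear operator $J$ from $\cH^2$ to $\cE$, with $\|J\bv\|^2=k(\bv)$ and $J\bff=jf$. Moreover,
\begin{equation}\label{eq:short}
\inf_{f\in\cD(A)}[\bv+\bff]=q(\bv)\quad\text{for all }\bv\in\cH^2.
\end{equation}
\end{lemma}
\begin{proof}
The assertions about $J$ follow from the Riesz representation theorem, the density of $\ran j$ and the continuity of both sides of \eqref{eq:J} in $(\bv,J\bv)$. If $k(\bv)<\infty$, then
\[
[\bv+\bff]=[\bv]+2\Real\langle jf,J\bv\rangle+\|jf\|^2=q(\bv)+\|J\bv+jf\|^2,
\]
and \eqref{eq:short} follows. If the infimum in \eqref{eq:short} is finite, say equal to $[\bv]-c$, then $|t|^2[\bff]+2\Real(\overline t[\bff,\bv])+c\geq0$ for all $t\in\C$ and all $f$. Hence $|[\bff,\bv]|^2\leq c[\bff]$. So the infimum is $-\infty$ whenever $k(\bv)=\infty$.
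\end{proof}

The proof uses only that $A$ is a subspace on which a continuous Hermitian form is non-negative. It therefore applies to $\tA$ and the form $-[\cdot,\cdot]$ as well. We denote the resulting objects by $\widetilde k$, $\widetilde\cE$, $\widetilde j$ and $\widetilde J$, so that
\[
\|\widetilde jg\|^2=-[\bg],\qquad-[\bg,\bv]=\langle\widetilde jg,\widetilde J\bv\rangle,\qquad\widetilde k(\bv)=\|\widetilde J\bv\|^2.
\]
Let us compute the energy in the situations studied before.

\begin{lemma}\label{lem:core}
Let $\cD$ be a common core and let $V:=(A-\tA)/(2i)$ on $\cD$. Then
\[
k(v,\tA^*v)=\|V_K^{1/2}v\|^2\ \text{ for }v\in\cD(\tA^*),\qquad\widetilde k(v,A^*v)=\|V_K^{1/2}v\|^2\ \text{ for }v\in\cD(A^*).
\]
\end{lemma}
\begin{proof}
The inequality defining $k$ only has to be tested on a core. For $f\in\cD$ and $\bv=(v,\tA^*v)$ we have $[\bff]=\langle f,Vf\rangle$ and $[\bff,\bv]=\frac1{2i}\langle(\tA-A)f,v\rangle=\langle Vf,v\rangle$. Now apply Proposition \ref{prop:AN}. For $g\in\cD$ and $\bv=(v,A^*v)$ we likewise have $-[\bg]=\langle g,Vg\rangle$ and $-[\bg,\bv]=\langle Vg,v\rangle$.
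\end{proof}

\begin{remark}\label{rem:F21}
Suppose as in \cite{F21} that $\Imag\langle f,Af\rangle$ is closable and that the selfadjoint operator $V_A$ of its closure is boundedly invertible. Then we may take $\cE=\cH$ and $j=V_A^{1/2}$. With $W_A:=AV_A^{-1/2}$ on $\ran j$, equation \eqref{eq:J} says that $v_0\in\cD(W_A^*)$ and $2iJ\bv=V_A^{-1/2}v_1-W_A^*v_0$.
\end{remark}

\begin{definition}
Let $\cW:=\{\bv\in\tA^*:k(\bv)<\infty\}$ and $\widetilde\cW:=\{\bv\in A^*:\widetilde k(\bv)<\infty\}$. The {\bf finite energy defect spaces} are
\begin{align*}
\cN_+(\lambda)&:=\{n\in\cH:(n,\lambda n)\in\widetilde\cW\},&\|n\|_+^2&:=\|n\|^2+\widetilde k(n,\lambda n),&&\lambda\in\C^+,\\
\cN_-(\lambda)&:=\{n\in\cH:(n,\lambda n)\in\cW\},&\|n\|_-^2&:=\|n\|^2+k(n,\lambda n),&&\lambda\in\C^-.
\end{align*}
We write $\cN_\pm:=\cN_\pm(\pm i)$ and $n_\pm:=\dim\cN_\pm$, and denote by $\iota_\pm:\cN_\pm\to\cH$ the embeddings.
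\end{definition}

Since $J$ and $\widetilde J$ are closed, $\cW$ and $\widetilde\cW$ are Hilbert spaces in the graph norms of $J$ and $\widetilde J$, and the spaces $\cN_\pm(\lambda)$ are complete. If there is a common core, then Lemma \ref{lem:core} gives
\begin{equation}\label{eq:Ncore}
\cN_+=\ker(A^*-i)\cap\cD(V_K^{1/2}),\qquad\cN_-=\ker(\tA^*+i)\cap\cD(V_K^{1/2}),
\end{equation}
both equipped with the graph norm of $V_K^{1/2}$.

\section{The main theorem}
We first encode the dual pair in a single isometry. The device is borrowed from the coupling method in the lifting theory of contractions (cf.\ \cite{Arocena,PV}). Let $\cR_+\subset\cH\oplus\widetilde\cE$ and $\cR_-\subset\cH\oplus\cE$ be the closures of the sets of vectors on the left and on the right of
\begin{equation}\label{eq:U}
U:\quad(f_++g_+,\ \widetilde jg)\ \longmapsto\ (f_-+g_-,\ jf),\qquad\bff\in A,\ \bg\in\tA,
\end{equation}
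and let $P_\pm$ be the orthogonal projections onto $\cR_\pm$.

\begin{lemma}\label{lem:U}
\begin{itemize}
\item[(a)] Formula \eqref{eq:U} determines a unitary operator $U:\cR_+\to\cR_-$.
\item[(b)] The maps $\kappa_+n:=(n,\widetilde J(n,in))$ and $\kappa_-n:=(n,J(n,-in))$ are isometries from $\cN_\pm$ onto $\cR_\pm^\perp$.
\item[(c)] Let $\bv\in\cH^2$ and $\eta\in\cE$. Then $P_-(v_-,\eta)=UP_+(v_+,0)$ if and only if $\bv\in\cW$ and $J\bv=\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $\tA\subset A^*$, we have $[\bff,\bg]=0$. Therefore
\[
\|f_++g_+\|^2-\|f_-+g_-\|^2=[\bff+\bg]=\|jf\|^2-\|\widetilde jg\|^2,
\]
so \eqref{eq:U} is well defined and isometric.

(b) For $\bv=(n,in)$ we have $v_+=n$ and $v_-=0$. Thus $(n,\eta)\perp\cR_+$ if and only if $[\bff,\bv]=0$ and $-[\bg,\bv]=\langle\widetilde jg,\eta\rangle$ for all $f$ and $g$. This says that $\bv\in\widetilde\cW$ and $\eta=\widetilde J\bv$. For $\bv=(n,-in)$ we have $v_+=0$ and $v_-=n$. Thus $(n,\eta)\perp\cR_-$ if and only if $[\bg,\bv]=0$ and $[\bff,\bv]=\langle jf,\eta\rangle$ for all $f$ and $g$. This says that $\bv\in\cW$ and $\eta=J\bv$. The maps are isometric by the definition of the norms.

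(c) Taking inner products with the vectors on the right of \eqref{eq:U}, we see that the equation is equivalent to
\[
\langle f_-+g_-,v_-\rangle+\langle jf,\eta\rangle=\langle f_++g_+,v_+\rangle\quad\text{for all }f,g.
\]
By \eqref{eq:bracket}, this means that $[\bg,\bv]=0$ and $[\bff,\bv]=\langle jf,\eta\rangle$ for all $f$ and $g$.
\end{proof}

\begin{definition}
The {\bf boundary maps} $\Gamma_\pm:\cW\to\cN_\pm$ are defined by
\begin{align*}
\langle n,\Gamma_+\bv\rangle_+&=\langle n,v_+\rangle&&\text{for all }n\in\cN_+,\\
\langle n,\Gamma_-\bv\rangle_-&=\langle n,v_-\rangle+\langle J(n,-in),J\bv\rangle&&\text{for all }n\in\cN_-.
\end{align*}
Equivalently, $\Gamma_+\bv=\kappa_+^*(v_+,0)=\iota_+^*v_+$ and $\Gamma_-\bv=\kappa_-^*(v_-,J\bv)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(A,\tA)$ be any dual pair.
\begin{itemize}
\item[(i)] An operator $B\supset A$ with $\cD(B)=\cD(A)\dot+\cV$, proper or not, is dissipative if and only if
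\[
\Imag\langle v,Bv\rangle\geq k(v,Bv)\quad\text{for all }v\in\cV.
\]
\item[(ii)] The maps $\Gamma_\pm$ vanish on $A$ and satisfy
\begin{equation}\label{eq:green}
\Imag\langle v_0,v_1\rangle=k(\bv)+\|\Gamma_+\bv\|_+^2-\|\Gamma_-\bv\|_-^2\quad\text{for all }\bv\in\cW.
\end{equation}
The range of $(\Gamma_+,\Gamma_-)$ is $\ran\iota_+^*\times\cN_-$. It is dense in $\cN_+\times\cN_-$, and it is the whole space if and only if $\cN_+$ is closed in $\cH$.
\item[(iii)] The proper dissipative extensions are in one-to-one correspondence with the pairs $(\mathfrak M,C)$, where $\mathfrak M$ is a linear subspace of $\ker(A^*-i)$ and $C$ is a contraction from $\iota_+^*\mathfrak M\subset\cN_+$ into $\cN_-$, via
\[
B_{\mathfrak M,C}=\{\bv\in\cW:\ v_+\in\ran(A+i)\oplus\mathfrak M,\ \ \Gamma_-\bv=C\Gamma_+\bv\}.
\]
\item[(iv)] The proper maximally dissipative extensions are in one-to-one correspondence with the contractions $C:\cN_+\to\cN_-$, via $B_C=\{\bv\in\cW:\Gamma_-\bv=C\Gamma_+\bv\}$. Moreover,
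\begin{equation}\label{eq:resolvent}
(B_C+i)^{-1}=(B_0+i)^{-1}+\frac1{2i}\,\iota_-C\iota_+^*.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
(i) This is immediate from \eqref{eq:short}.

(ii) Taking $g=0$ in \eqref{eq:U} shows that $(f_+,0)\in\cR_+$ and $(f_-,J\bff)\in\cR_-$, so $\Gamma_\pm\bff=0$. By Lemma \ref{lem:U}, every $\bv\in\cW$ has the orthogonal decompositions
\begin{equation}\label{eq:decomp}
(v_+,0)=P_+(v_+,0)+\kappa_+\Gamma_+\bv,\qquad(v_-,J\bv)=UP_+(v_+,0)+\kappa_-\Gamma_-\bv.
\end{equation}
Subtracting the squared norms, we obtain $\|v_+\|^2-\|v_-\|^2-k(\bv)=\|\Gamma_+\bv\|_+^2-\|\Gamma_-\bv\|_-^2$, which is \eqref{eq:green}. Next, we claim that
\begin{equation}\label{eq:bij}
\cW\to\cH\times\cN_-,\qquad\bv\mapsto(v_+,\Gamma_-\bv)\qquad\text{is a bijection.}
\end{equation}
It is injective by \eqref{eq:decomp}. Given $(h,n)\in\cH\times\cN_-$, define $\bv$ and $\eta$ by $v_+:=h$ and $(v_-,\eta):=UP_+(h,0)+\kappa_-n$. Lemma \ref{lem:U}(c) shows that $\bv\in\cW$ and $J\bv=\eta$, whence $\Gamma_-\bv=n$. This proves \eqref{eq:bij} and the formula for the range. As $\iota_+$ is injective, $\ran\iota_+^*$ is dense. By the closed range theorem, it is closed if and only if $\ran\iota_+$ is.

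(iii) Since $A$ is closed, $\cH=\ran(A+i)\oplus\ker(A^*-i)$, and $\iota_+^*$ vanishes on the first summand. So $B_{\mathfrak M,C}$ is well defined. By (ii), it is a dissipative relation between $A$ and $\tA^*$, and it is an operator by Lemma \ref{lem:cayley}(c). By \eqref{eq:bij}, every vector of $\ran(A+i)\oplus\mathfrak M$ is equal to $v_+$ for exactly one $\bv\in B_{\mathfrak M,C}$. In particular,
\begin{equation}\label{eq:range}
\ran(B_{\mathfrak M,C}+i)=\ran(A+i)\oplus\mathfrak M,
\end{equation}
and the operator determines both $\mathfrak M$ and $C$.

Conversely, let $B$ be a proper dissipative extension, and write $\ran(B+i)=\ran(A+i)\oplus\mathfrak M$ with $\mathfrak M\subset\ker(A^*-i)$. By \eqref{eq:short}, $q\geq0$ on $B$. Thus $B\subset\cW$, and \eqref{eq:green} gives $\|\Gamma_-\bv\|_-\leq\|\Gamma_+\bv\|_+$ for $\bv\in B$. Hence $C\Gamma_+\bv:=\Gamma_-\bv$ defines a contraction on $\Gamma_+B=\iota_+^*\mathfrak M$, and $B\subset B_{\mathfrak M,C}$. By \eqref{eq:range}, the two Cayley transforms have the same domain, so $B=B_{\mathfrak M,C}$.

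(iv) By \eqref{eq:range}, $B_{\mathfrak M,C}$ is maximal if and only if $\mathfrak M=\ker(A^*-i)$. Then $\iota_+^*\mathfrak M=\ran\iota_+^*$ is dense, and $C$ extends uniquely to $\cN_+$. Finally, let $h\in\cH$, and take $\bv\in B_C$ and $\bu\in B_0$ with $v_+=u_+=h/(2i)$. Then $v_0=(B_C+i)^{-1}h$ and $u_0=(B_0+i)^{-1}h$. By \eqref{eq:decomp}, $v_0-u_0=v_--u_-=\iota_-C\iota_+^*v_+$, which is \eqref{eq:resolvent}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:core} and Remark \ref{rem:F21}, part (i) contains \eqref{eq:FNW} and \cite[Thm.\ 3.1]{F21}. For a common core and finite defect, part (iii) corresponds to \cite[Thm.\ 4.12]{FNW}; the positive and negative spectral subspaces used there have dimensions $n_+$ and $n_-$. If $A=\tA$ is symmetric, we recover von Neumann's formulas, and \eqref{eq:green} is the identity defining a boundary quadruple \cite{ACE}. That the resolvents form some operator ball follows from \cite{SY,AG,DKW}. Formula \eqref{eq:resolvent} identifies its radii as the embeddings of the solutions of finite energy.
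\end{remark}

\begin{corollary}\label{cor:unique}
We have $\dim\cN_\pm(\lambda)=n_\pm$ for all $\lambda\in\C^\pm$. The dual pair has exactly one proper maximally dissipative extension if and only if $n_+=0$ or $n_-=0$. If there is a common core, this means that for one, and then every, $\lambda\in\C^-$,
\[
\ker(\tA^*-\lambda)\cap\cD(V_K^{1/2})=\{0\}\quad\text{or}\quad\ker(A^*-\overline\lambda)\cap\cD(V_K^{1/2})=\{0\}.
\]
\end{corollary}
\begin{proof}
Let $\lambda\in\C^-\subset\rho(B_0)$. For each $\bv\in\cW$ there is a unique $\bu\in B_0$ with $u_1-\lambda u_0=v_1-\lambda v_0$. Hence the Hilbert space $\cW$ is the direct sum of its closed subspaces $B_0$ and $\{(n,\lambda n):n\in\cN_-(\lambda)\}$. So $\cN_-(\lambda)$ is topologically isomorphic to $\cW/B_0$. By Proposition \ref{prop:phillips}, $B_0^*$ is antidissipative and $\C^+\subset\rho(B_0^*)$. Since $\tA\subset B_0^*\subset A^*$, the analogue of \eqref{eq:short} for $\tA$ gives $B_0^*\subset\widetilde\cW$. The same argument now shows that $\cN_+(\lambda)$ is isomorphic to $\widetilde\cW/B_0^*$ for all $\lambda\in\C^+$. The remaining statements follow from Theorem \ref{thm:main}(iv) and Lemma \ref{lem:core}.
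\end{proof}

\begin{remark}
The first alternative is the sufficient condition of \cite[Cor.\ 4.8]{FNW}; for sectorial operators see \cite[Thm.\ 3.6.5]{Arli}. Counting only the solutions of finite energy is an idea that goes back to Sims' classification of Sturm-Liouville operators with complex potentials \cite{Sims}.
\end{remark}

Let us now show that $n_\pm$ are the defect indices of a symmetric operator which carries the whole extension problem. We combine $U$ with two shifts, as in Sch\"affer's construction of the unitary dilation \cite[Ch.\ I]{NF}.

\begin{theorem}\label{thm:dilation}
For every dual pair there is a closed, densely defined, symmetric operator $L$ in a Hilbert space $\widehat\cH\supset\cH$, with $\dim\ker(L^*\mp i)=n_\pm$, such that
\[
(B-\lambda)^{-1}=P_\cH(\widehat L-\lambda)^{-1}\upharpoonright_\cH\quad\text{for all }\lambda\in\C^-
\]
defines a one-to-one correspondence between the maximally dissipative extensions $\widehat L$ of $L$ and the proper maximally dissipative extensions $B$ of $(A,\tA)$.
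\end{theorem}
\begin{proof}
Let $\widehat\cH:=\ell^2(\widetilde\cE)\oplus\cH\oplus\ell^2(\cE)$. For a contraction $C:\cN_+\to\cN_-$, define
\[
Y_C\big((a_1,a_2,\dots),h,(b_1,b_2,\dots)\big):=\big((a_2,a_3,\dots),h',(\eta,b_1,b_2,\dots)\big),
\]
where $(h',\eta):=(UP_++\kappa_-C\kappa_+^*)(h,a_1)$. The restriction $Y$ of $Y_C$ to the vectors with $(h,a_1)\in\cR_+$ is a closed isometry independent of $C$. The orthogonal complements of its domain and range are copies of $\cR_+^\perp$ and $\cR_-^\perp$. Let $L$ and $L_C$ be the relations with Cayley transforms $Y$ and $Y_C$. By Lemmas \ref{lem:cayley} and \ref{lem:U}, $L$ is closed and symmetric with defect indices $n_\pm$, and the $L_C$ are exactly its maximally dissipative extensions.

If $a_1=0$, then $h'=Z_{B_C}h$ by \eqref{eq:decomp}. It follows that $P_\cH Y_C^m\upharpoonright_\cH=Z_{B_C}^m$ for all $m\geq0$. The right side of \eqref{eq:cayley} is a norm convergent power series in the Cayley transform, so the resolvent of $L_C$ compresses to that of $B_C$.

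It remains to show that $L$ is a densely defined operator. If $Y_Cx=-x$, then the components of $x$ satisfy $a_{m+1}=-a_m$ and $b_{m+1}=-b_m$, so both sequences vanish. Then $Z_{B_C}h=-h$, and $h=0$ because $B_C$ is an operator. Hence every $L_C$ is an operator. If $x\perp\cD(L)$, then $L+\spann\{(0,x)\}$ is symmetric and thus contained in some $L_C$. Therefore $x=0$.
\end{proof}

\subsection{The common core case}
In the presence of a common core, the symmetric operator can be taken to be the real part of $A$. Let $S$ and $V\geq0$ be symmetric operators on the same dense domain $\cD$, and consider the dual pairs
\[
A_z:=\overline{S+zV},\qquad\tA_z:=\overline{S+\overline zV},\qquad z\in\C^+.
\]
Every pair of closed operators with a common core has this form with $z=i$. Let $\cK:=\cD(V_K^{1/2})$ with the graph norm, let $\iota:\cK\to\cH$ be the embedding, and let $\cK\subset\cH\subset\cK'$ be the associated Gelfand triple. We regard $V_K$ as a bounded operator from $\cK$ to $\cK'$. Then $G:=1+V_K:\cK\to\cK'$ is the Riesz isomorphism and $\iota^*=G^{-1}\upharpoonright_\cH$. The operator $T:=G^{-1}S$ with domain $\cD$ is symmetric in $\cK$, though not necessarily densely defined.

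\begin{definition}
Let $\mathfrak m(S)$ be the set of subspaces $\widehat S\subset\cK\times\cK'$ which contain $S$ and are maximal with the property that $\Imag\langle u,\phi\rangle\geq0$ for all $(u,\phi)\in\widehat S$. The {\bf form sum} of $\widehat S$ and $zV_K$ is
\[
\widehat S\boxplus zV_K:=\{(u,w)\in\cK\times\cH:(u,w-zV_Ku)\in\widehat S\}.
\]
\end{definition}

\begin{theorem}\label{thm:formsum}
For every $z\in\C^+$, the map $\widehat S\mapsto\widehat S\boxplus zV_K$ is a bijection from $\mathfrak m(S)$ onto the set of proper maximally dissipative extensions of $(A_z,\tA_z)$. The resolvent
\begin{equation}\label{eq:formres}
\big((\widehat S\boxplus zV_K)+z\big)^{-1}=\iota\,(G^{-1}\widehat S+z)^{-1}\iota^*
\end{equation}
is holomorphic in $z$. The indices $n_\pm$ of $(A_z,\tA_z)$ are the defect indices of $T$ in $\cK$. In particular, they do not depend on $z$.
\end{theorem}
\begin{proof}
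The map $\widehat S\mapsto G^{-1}\widehat S$ is a bijection from $\mathfrak m(S)$ onto the maximally dissipative extensions of $T$ in $\cK$. Since $w-zV_Ku=(w+zu)-zGu$, we obtain \eqref{eq:formres} as an identity of relations. Its right side is everywhere defined, bounded and holomorphic by \eqref{eq:cayley}. For $f\in\cD$ and $u\in\cK$ we have
\[
\langle(T+z)f,u\rangle_\cK=\langle(A_z+z)f,u\rangle,\qquad\langle(T+\overline z)f,u\rangle_\cK=\langle(\tA_z+\overline z)f,u\rangle.
\]
The imaginary part of $A_z$ on $\cD$ is $(\Imag z)V$, whose Kre\u\i n-von Neumann extension is $(\Imag z)V_K$. So Lemma \ref{lem:core} gives, for the pair $(A_z,\tA_z)$,
\begin{equation}\label{eq:Tdefect}
\cK\ominus\ran(T+z)=\cN_+(-\overline z),\qquad\cK\ominus\ran(T+\overline z)=\cN_-(-z).
\end{equation}
The defect numbers of a symmetric operator are constant on $\C^+$ and on $\C^-$. Together with Corollary \ref{cor:unique}, this proves the statement on $n_\pm$.

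Now let $z=i$. By \eqref{eq:Ncore}, the norms on both sides of \eqref{eq:Tdefect} agree. By Lemma \ref{lem:cayley}, the maximally dissipative extensions $T_C$ of $T$ are thus parametrized by the contractions $C:\cN_+\to\cN_-$, and
\begin{equation}\label{eq:Tres}
(T_C+i)^{-1}=(T_0+i)^{-1}+\frac1{2i}CP_{\cN_+},
\end{equation}
where $P_{\cN_+}$ is the orthogonal projection in $\cK$. Put $F_C:=(GT_C)\boxplus iV_K$. For $(u,w)\in F_C$,
\[
\Imag\langle u,w\rangle=\Imag\langle u,w-iV_Ku\rangle+\|V_K^{1/2}u\|^2\geq0,
\]
and $\ran(F_C+i)=\cH$ by \eqref{eq:formres}. So $F_C$ is maximally dissipative. It is closed and contains $S+iV$, hence it contains $A_i$. From $T_C\subset T^*$ we get $\langle Sf,u\rangle=\langle f,w-iV_Ku\rangle$, that is, $\langle(S-iV)f,u\rangle=\langle f,w\rangle$ for all $f\in\cD$. Hence $F_C$ is proper.

By Theorem \ref{thm:main}(iv), $F_C=B_{\Phi(C)}$ for some contraction $\Phi(C)$. Comparing \eqref{eq:resolvent} with \eqref{eq:formres} and \eqref{eq:Tres}, and using $P_{\cN_+}\iota^*=\iota_+^*$, we find
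\[
\iota_-\big(\Phi(C)-\Phi(0)\big)\iota_+^*=\iota_-C\iota_+^*.
\]
Since $\iota_-$ is injective and $\iota_+^*$ has dense range, $\Phi(C)=C+\Phi(0)$. If $\Phi(0)\neq0$, then $C=\Phi(0)/\|\Phi(0)\|$ would give $\|\Phi(C)\|>1$. Therefore $F_C=B_C$ for all $C$, which proves the theorem for $z=i$.

For $z=x+iy$, apply this case to $S+xV$ and $yV$. This changes only the norm of $\cK$, to an equivalent one, and $\widehat S\mapsto\widehat S+xV_K$ is a bijection from $\mathfrak m(S)$ onto $\mathfrak m(S+xV)$.
\end{proof}

\begin{remark}
In \cite[Thm.\ 4.19]{FNW}, the proper dissipative extensions are shown to be operator sums $\widehat S+iV$ if $V$ has $S^*$-bound less than one. For selfadjoint $V$, the Gelfand triple was used by Crandall and Phillips \cite{CP}, and resolvents of the type \eqref{eq:formres} are familiar from the form method \cite{ESV}. Applied to arbitrary extensions, the construction of \cite{CP} can miss maximal extensions and can produce non-maximal ones (see \cite[Sec.\ 1.2]{F18}). Theorem \ref{thm:formsum} shows that neither happens for proper extensions, if one extends $S$ over the form domain of $V_K$.
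\end{remark}

\subsection{Examples}
We begin with an operator that satisfies none of the structural assumptions of \cite{CP,FNW,F18,F21}.

\begin{example}[A singular absorbing measure]\label{ex:measure}
Let $\mu$ be a finite positive measure without atoms and with support $[0,1]$, singular with respect to Lebesgue measure, and put $m(x):=\mu([0,x])$. In $\cH=L^2(0,1)$, consider
\[
Af=ie^{-m}(e^mf)'\ \text{ on }e^{-m}H_0^1(0,1),\qquad\tA g=ie^m(e^{-m}g)'\ \text{ on }e^mH^1_0(0,1).
\]
The operators $\tA^*$ and $A^*$ are given by the first and the second formula, respectively, with $H^1$ in place of $H_0^1$. As measures, $(Af)\,dx=i\,df+if\,d\mu$ and $(A^*g)\,dx=i\,dg-ig\,d\mu$. Comparing singular parts, we see that $\cD(A)\cap\cD(A^*)=\{0\}$. Moreover, $[\bff]=\int|f|^2d\mu$ and $[\bg]=-\int|g|^2d\mu$, so we have a dual pair with $\cE=L^2(\mu)$ and $jf=f$. The form $[\bff]$ is not closable: take $f_n=e^{-m}\varphi_n$, where $\varphi_n$ tends boundedly to the indicator function of a compact Lebesgue null set in $(0,1)$ of positive $\mu$-measure.

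Let $\bv=(u,w)$. Inserting $f=e^{-m}\varphi$ into \eqref{eq:J} shows that $J\bv=\eta$ if and only if $i\,d(e^{-m}u)=e^{-m}(w\,dx-2i\eta\,d\mu)$ in the sense of distributions. Put $\eta=u+\phi$. Then $\bv$ has finite energy if and only if $u$ is continuous and of bounded variation on $[0,1]$, and
\[
w\,dx=i\,du+i(u+2\phi)\,d\mu\quad\text{for some }\phi\in L^2(\mu).
\]
In this case $k(\bv)=\|u+\phi\|_{L^2(\mu)}^2$. Integrating the equation against $\overline u$ yields
\[
q(\bv)=\tfrac12|u(1)|^2-\tfrac12|u(0)|^2-\|\phi\|^2_{L^2(\mu)}.
\]
The map $\bv\mapsto(u(1),u(0),\phi)$ has kernel $A$. It is onto $\C^2\times L^2(\mu)$, because we can integrate $d(e^mu)=-e^m(iw\,dx+2\phi\,d\mu)$ from any initial value and adjust $u(1)$ by a constant $w$. By Theorem \ref{thm:main}(i), the maximally dissipative extensions $B$ of $A$ are therefore exactly those given by
\[
u(0)=cu(1),\qquad(Bu)\,dx=i\,du+i\big(u+2u(1)\psi\big)\,d\mu,\qquad|c|^2+2\|\psi\|_{L^2(\mu)}^2\leq1.
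\]
Here $\cD(B)$ consists of all continuous $u$ of bounded variation which satisfy the boundary condition and for which the measure on the right has a density in $L^2(0,1)$. The proper extensions are those with $\psi=0$. For $\psi\neq0$, not even the domain of $B$ is contained in $\cD(\tA^*)$.
\end{example}

\begin{example}[First order operators]
Let $S=i\frac d{dx}$ and $V=W$ on $C_c^\infty(0,1)$, where $0\leq W\in L^2_{\rm loc}(0,1)$. Then $V$ is essentially selfadjoint and $\cK=L^2((1+W)dx)$. Put $y(x):=\int_{1/2}^x(1+W)$. By \eqref{eq:Ncore}, $\cN_\pm$ consists of those multiples of $e^{\pm y}$ which lie in $L^2(dy)$. So $n_+=1$ if and only if $W$ is integrable near $1$, and $n_-=1$ if and only if $W$ is integrable near $0$. The proper maximally dissipative extension is thus unique if and only if $W\notin L^1(0,1)$.

For $W=\gamma/(1-x)$ with $\gamma>0$ we get $(n_+,n_-)=(0,1)$. This explains the case of uniqueness found in \cite{FNW} that is not covered by the sufficient condition given there. For $W=\gamma/x$ we get $(1,0)$ for all $\gamma>0$, although $\dim\ker(\tA^*+i)$ jumps at $\gamma=1/2$.
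\end{example}

\begin{example}[Schr\"odinger operators]
Let $\Omega\subset\R^d$ be open, let $Q,W\in L^2_{\rm loc}(\Omega)$ be real with $W\geq0$, and take $S=-\Delta+Q$ and $V=W$ on $C_c^\infty(\Omega)$. Then
\[
\cK=L^2(\Omega,(1+W)dx),\qquad T=(1+W)^{-1}(-\Delta+Q).
\]
Since $T$ commutes with complex conjugation, $n_+=n_-$. Hence $-\Delta+Q+iW$ has a unique proper maximally dissipative extension if and only if $T$ is essentially selfadjoint in $\cK$.

Suppose now that $\Omega$ is the unit ball, $d\geq2$, $Q=0$ and $W(x)=w(|x|)$, with $w$ continuous on $[0,1)$. Every $u\in\cN_-$ solves $\Delta u=i(1+W)u$. So $u\in H^2_{\rm loc}$ and $\Delta|u|^2=2|\nabla u|^2\geq0$, and the spherical means of $|u|^2$ are non-decreasing. If $\int_0^1w=\infty$, then $u\in\cK$ forces $u=0$, and we have uniqueness. If $\int_0^1w<\infty$, then $r=1$ is a regular endpoint of each radial equation. Every spherical harmonic then yields a bounded solution, and $n_\pm=\infty$. If in addition $w(r)\to\infty$ as $r\to1$, then $\iota_+$ is compact by interior regularity and Rellich's theorem. In this case $\cN_+$ is not closed in $\cH$, so density in Theorem \ref{thm:main}(ii) cannot be improved to surjectivity.
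\end{example}

\section{Optimality of the criterion}
One might hope that \eqref{eq:FNW} remains true for every dual pair if $V_K$ is replaced by a suitable selfadjoint operator in $\cH$. Let us show that there is no freedom in the choice of the form.

\begin{theorem}\label{thm:rigid}
Suppose that $\tA$ is densely defined and that $(A,\tA)$ has more than one proper maximally dissipative extension. Let $\mathfrak k$ be a non-negative quadratic form on a subspace $\mathcal Q\subset\cD(\tA^*)$, extended by $\infty$ outside $\mathcal Q$. Assume that for every $v\in\cD(\tA^*)\setminus\cD(A)$, the restriction of $\tA^*$ to $\cD(A)\dot+\spann\{v\}$ is dissipative if and only if $\Imag\langle v,\tA^*v\rangle\geq\mathfrak k(v)$. Then $\mathfrak k(v)=k(v,\tA^*v)$ for all $v\in\cD(\tA^*)$.

Consequently, the criterion \eqref{eq:FNW} holds with some non-negative selfadjoint operator $K$ in place of $V_K$ if and only if $v\mapsto k(v,\tA^*v)$ is lower semicontinuous on $\cD(\tA^*)$ in the norm of $\cH$.
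\end{theorem}
\begin{proof}
We identify $v$ with $(v,\tA^*v)$ and put $p(v):=\Imag\langle v,\tA^*v\rangle-\mathfrak k(v)$. By \eqref{eq:short}, the hypothesis says that $p(v)\geq0$ if and only if $q(v)\geq0$, for $v\notin\cD(A)$. This applies whenever $q(v)\neq0$. By Corollary \ref{cor:unique} and Theorem \ref{thm:main}(ii), there are $a,b\in\cW$ with $q(a)=1$ and $q(b)=-1$. For $v\in\cW$ and large $t$ we have $q(v+ta)>0$. So $a$ and $v+ta$ lie in $\mathcal Q$, which shows that $\cW\subset\mathcal Q$.

Suppose that $q(v)=0$. Choose $\omega$ with $|\omega|=1$ such that $q(v+t\omega a)=t^2$ for real $t$. Letting $t\to0$, we get $p(v)\geq0$. The same argument with $b$ gives $p(v)\leq0$, so $p(v)=0$. If $q(v)=1$, choose $\omega$ with $|\omega|=1$ such that $q(v\pm\omega b)=0$. Adding the equations $p(v\pm\omega b)=0$, we obtain $p(v)=-p(b)=:c$. Thus $p=cq$ wherever $q>0$. For $v\in\cW$, the polynomial $t\mapsto(p-cq)(v+ta)$ therefore vanishes for large $t$, and so $p=cq$ on $\cW$.

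This means that $\mathfrak k=k+(1-c)q$ on $\cW$. Adding an element of $\cD(A)$ to $v$ leaves $q(v)$ unchanged and can make $k(v)$ arbitrarily small. Since $\mathfrak k\geq0$, it follows that $(1-c)q\geq0$ on $\cW$. As $q$ takes both signs, $c=1$. Finally, if there were some $v\in\mathcal Q\setminus\cW$, then for large $t$ we would have $p(v+ta)>0$ and $q(v+ta)=-\infty$, a contradiction. Hence $\mathfrak k=k$.

If $K$ exists, then $k=\|K^{1/2}\cdot\|^2$ on $\cD(\tA^*)$, and this function is lower semicontinuous. Conversely, let $k$ be lower semicontinuous. If $v_n\in\cW$, $v_n\to0$ and $k(v_n-v_m)\to0$, then $k(v_n)\leq\liminf_mk(v_n-v_m)\to0$. So $k$ is closable on the dense subspace $\cW$. Let $K$ be the operator of its closure. Any $v\in\cD(K^{1/2})\cap\cD(\tA^*)$ is a limit of vectors of bounded energy and hence belongs to $\cW$. Thus $k=\|K^{1/2}\cdot\|^2$ on $\cD(\tA^*)$, and Theorem \ref{thm:main}(i) applies.
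\end{proof}

In Example \ref{ex:measure}, the energy is not closable even on $\cD(A)$, so no such $K$ exists.

\medskip
Next, we turn to the question raised in \cite[Rem.\ 4.7]{F18}. It asks whether, for a pair with a common core, a dissipative extension $B$ with $\cD(B)\subset\cD(\tA^*)$ can have a vector $v$ in its domain with $v\notin\cD(V_K^{1/2})$ and $(B-\tA^*)v\notin\ran V_F^{1/2}$. By \cite[Thm.\ 4.5]{F18}, the first of these two properties implies the second.

\begin{proposition}
For a densely defined symmetric operator $V\geq0$, the following are equivalent.
\begin{itemize}
\item[(a)] For some symmetric $S$ on $\cD(V)$, the operator $A=\overline{S+iV}$ has a dissipative extension $B$ with $\cD(B)\subset\cD((S-iV)^*)$ and $\cD(B)\not\subset\cD(V_K^{1/2})$.
\item[(b)] $\ker(V^*+1)\not\subset\cD(V_K^{1/2})$.
\end{itemize}
Operators satisfying {\rm(b)} exist, so the answer to the question is affirmative.
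\end{proposition}
\begin{proof}
Assume (a), let $v\in\cD(B)$, and put $\ell:=Bv-(S-iV)^*v$. The pair $\bv=(v,Bv)$ has finite energy, and $[\bff,\bv]=\langle Vf,v\rangle+\frac1{2i}\langle f,\ell\rangle$ for $f\in\cD(V)$. Hence $|\langle(V+1)f,v\rangle|^2\leq c\langle f,(V+1)f\rangle$ for some $c$. The Riesz theorem in $\cD(V_F^{1/2})$ gives $u\in\cD(V_F^{1/2})$ with $v-u\perp\ran(V+1)$. So $\cD(B)\subset\cD(V_F^{1/2})+\ker(V^*+1)$. Since $\cD(V_F^{1/2})\subset\cD(V_K^{1/2})$, this implies (b).

Assume (b), take $S=0$ and $v\in\ker(V^*+1)\setminus\cD(V_K^{1/2})$, and extend $A=i\overline V$ by $Bv:=iv$. Since $(v,iv)\in A^*$, its energy is zero, and $B$ is dissipative by Theorem \ref{thm:main}(i).

For an example, let $V$ be multiplication by $x$ in $L^2(0,\infty)$ on the dense domain $\{f:xf\in L^2,\ \int f=0\}$. Then $v(x)=(1+x)^{-1}$ lies in $\ker(V^*+1)$. The functions $f_n=x^{-1}(\chi_{[1/n,1]}-\chi_{[1,n]})$ belong to $\cD(V)$ and satisfy
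\[
\langle f_n,Vf_n\rangle=2\log n,\qquad|\langle Vf_n,v\rangle|=|\langle f_n,v\rangle|=\log\frac{(n+1)^2}{4n}.
\]
By Proposition \ref{prop:AN}, $v\notin\cD(V_K^{1/2})$.
\end{proof}

Finally, the last sentence of \cite[Thm.\ 4.7]{FNW} (in the arXiv version) asserts that $V_K$ is the same for all common cores. By Lemma \ref{lem:core}, this is true for the values of $\|V_K^{1/2}v\|$ on $\cD(\tA^*)$ and on $\cD(A^*)$, so the criterion \eqref{eq:FNW} is unaffected. For the operator itself, a further condition is needed.

\begin{proposition}
Let $(A,\tA)$ be a dual pair of closed operators with a common core. Then $V_K$ is the same for all common cores if and only if $\cD(A)\subset\cD(\tA)$ or $\cD(\tA)\subset\cD(A)$.
\end{proposition}
\begin{proof}
Let $V$ be defined on the largest common core $\cD=\cD(A)\cap\cD(\tA)$. If $\cD(A)\subset\cD(\tA)$, then $V$ is $A$-bounded by the closed graph theorem. So every core for $A$ is a core for $V$ and leads to the same $V_K$. The other inclusion is treated in the same way.

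Suppose that neither inclusion holds. Then $V$ is neither $A$-bounded nor $\tA$-bounded on $\cD$. By the uniform boundedness principle, the vectors $h$ for which $f\mapsto\langle h,Vf\rangle$ is bounded in the graph norm of $A$ form a proper subspace of $\cH$, and likewise for $\tA$. Choose $h$ outside both subspaces. The kernel $\cD'\subset\cD$ of this functional is dense in $\cD$ in both graph norms, so it is a common core. Let $V':=V\upharpoonright_{\cD'}$. By Proposition \ref{prop:AN}, $\|(V'_K)^{1/2}h\|=0$, whereas $\|V_K^{1/2}h\|\neq0$.
\end{proof}

\begin{example}
Let $A_1$ and $\tA_1$ be the closures of $i\frac d{dx}\pm\frac i{2x}$ on $C_c^\infty(0,1)$. On this space,
\[
\|A_1f\|^2=\|f'\|^2+\tfrac34\|f/x\|^2,\qquad\|\tA_1f\|^2=\|f'\|^2-\tfrac14\|f/x\|^2.
\]
If $\cD(\tA_1)\subset\cD(A_1)$, then $\|f/x\|^2\leq c(\|\tA_1f\|^2+\|f\|^2)$. For $f$ supported near $0$, this contradicts the sharpness of the constant in Hardy's inequality. Hence neither inclusion holds for the dual pair $\big(A_1\oplus(-\tA_1),\ \tA_1\oplus(-A_1)\big)$, and its operator $V_K$ depends on the common core.
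\end{example}

\end{document}
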